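# A Determinantal Matrix Model Joining the Elliptic Dyson Model to the O'Connell–Yor Polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We make Hermitian Brownian motion $N$-periodic along its diagonals and add a linear potential. On the whole line, the spectrum is a configuration of noncolliding particles on a circle, governed for equidistant drifts by the elliptic Dyson model of type A. We prove that on a half-line the matrix defines, after a logarithmic renormalization, a self-adjoint operator whose eigenvalues form a determinantal point process with an explicit kernel. Its largest eigenvalue splits into two independent spectral quantities. One is a Gumbel variable, and the other has exactly the law of the free energy of the O'Connell–Yor polymer. This extends to every positive temperature the identity between Brownian last passage percolation and the largest GUE eigenvalue.

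*Mathematics Subject Classification:* 60B20; 60G55; 60J65; 82D60; 47B35

## 1 Introduction and main results

The Dyson model with $\beta=2$ has three descriptions. It is the eigenvalue process of a Hermitian Brownian motion [6], it is determinantal, and its top particle is distributed as a Brownian last passage time [1, 13]. Two extensions of it have been developed separately. Katori [21] replaced the Weyl chamber by an alcove and the Vandermonde determinant by a Macdonald denominator. Among the problems he raised are matrix realizations of the resulting *elliptic Dyson models* and systems with infinitely many particles. O'Connell and Yor [25] replaced the last passage time by the free energy $\log Z$ of a polymer at positive temperature,
$$
Z=\int_{0=s_0<s_1<\dots<s_N=t}\exp\Big\{\sum_{b=1}^N\big(\mathsf B_b(s_b)-\mathsf B_b(s_{b-1})\big)\Big\}\,ds_1\cdots ds_{N-1}, \tag{1.1}
$$
where the $\mathsf B_b$ are independent Brownian motions with drifts $a_b$. By Brownian scaling, $\sqrt t$ plays the role of the inverse temperature. We show that a single Gaussian matrix contains both extensions.

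The law of $Z$ was found by O'Connell [24], and its Laplace transform is a Fredholm determinant [3]. Imamura and Sasamoto [17] and Cafasso and Claeys [4] expressed it through $N$-particle determinantal measures, which need not be positive. For a discrete $q$-deformation, Imamura, Mucciconi and Sasamoto [16] found an identity in law, up to an independent shift, with the periodic Schur measure of Borodin [2]. The KPZ equation is related to random matrices through large-size limits [12, 18]. To our knowledge, no Hermitian matrix model was known for (1.1) at finite $N$ and positive temperature.

Fix $N\ge2$, $t>0$ and $a=(a_1,\dots,a_N)\in\mathbb R^N$. Extend $a$ by $a_{i+N}=a_i-1$ and put $A=\operatorname{diag}(a_i)_{i\in\mathbb Z}$. Call a matrix $X=(X_{ij})_{i,j\in\mathbb Z}$ *periodic* if $X_{i+N,j+N}=X_{ij}$. Let $X$ be the periodic Hermitian matrix whose entries $X_{ij}$, $1\le j\le N$, $i\ge j$, are independent centered Gaussians with $\mathrm E|X_{ij}|^2=t$, real on the diagonal and circular complex off it. Our model is
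$$
H=X+tA. \tag{1.2}
$$
It is the value at time $t$ of a block Toeplitz Brownian motion with drift $A$.

For an integer interval $I=[k,n]$, let $H^I$ be the principal submatrix on $I$. We label the eigenvalues of a Hermitian matrix on $I$ by the elements of $I$, so that $\mu_k\ge\dots\ge\mu_n$. Put
$$
\nu_n=N\log(n/N),\qquad \mathcal A=\{y_1>\dots>y_N>y_1-1\},\qquad \Delta(y)=\prod_{b<c}\sin\pi(y_b-y_c).
$$

**Theorem 1.1.** *The following hold almost surely.*

*(i) For each $k\in\mathbb Z$, the resolvents of $H^{[k,n]}-\nu_n$, extended by zero, converge in norm as $n\to\infty$ to the resolvent of a self-adjoint operator $\mathcal H_k$ on $\ell^2([k,\infty))$. This operator is bounded above and has compact resolvent. Its eigenvalues $x^k_1>x^k_2>\cdots$ are simple and satisfy*
$$
x^k_j>x^{k+1}_j>x^k_{j+1},\qquad x^{k+N}_j=x^k_j-t. \tag{1.3}
$$

*(ii) For each $d\in\mathbb Z$ the following limits exist and agree:*
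$$
\lambda_d=\lim_{n\to\infty}\mu_d\big(H^{[-n,n]}\big)=\lim_{k\to-\infty}\big(x^k_{d-k+1}+\nu_{|k|}\big). \tag{1.4}
$$

*Moreover, if $a\in\mathcal A$, then $(\lambda_1/t,\dots,\lambda_N/t)$ has the law at time $1/t$ of the circular Dyson model*
$$
dy_b=dw_b+\pi\sum_{c\ne b}\cot\pi(y_b-y_c)\,ds,\qquad y(0)=a, \tag{1.5}
$$
*driven by independent standard Brownian motions $w_b$.*

The last assertion is a matrix form of results of Frenkel [8] and Defosseux [5] on loop group orbits. For $a_b=-b/N$, the reflection principle and Macdonald's identity [22] show that the density of $\lambda/t$ is proportional to
$$
\exp\Big\{-\frac t{2N}\Big(\sum_b(y_b-a_b)\Big)^2\Big\}\,\Delta(y)\prod_{b<c}\vartheta_1\big(y_b-y_c;\,2\pi\mathrm iN/t\big).
$$
In relative coordinates, this is the law of the elliptic Dyson model of type A in [21], with $\beta=2$ and $2\pi r=1$, entered at time $-\infty$ and observed at time $t_*-1/t$. By (1.4), that model describes the far end of the spectrum of $\mathcal H_1$. Our two main theorems describe the whole spectrum and its top.

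**Theorem 1.2.** *For every $a\in\mathbb R^N$, the eigenvalues of $\mathcal H_1$ form a determinantal point process on $\mathbb R$ with correlation kernel*
$$
K(x,y)=\frac1{(2\pi\mathrm i)^2}\int_{\varrho+\mathrm i\mathbb R}dz\oint_{\mathcal C_z}dw\;\frac{e^{tz^2/2-zy}}{e^{tw^2/2-wx}}\prod_{b=1}^N\frac{\Gamma(w-a_b)}{\Gamma(z-a_b)}\;\frac{\pi}{\sin\pi(z-w)}. \tag{1.6}
$$
*Here $\varrho>\max_b a_b$, and $\mathcal C_z$ is the positively oriented boundary of a left half-strip that contains $a_1,\dots,a_N$ and $z-1$ but not $z$.*

**Theorem 1.3.** *Put $\gamma_j=\min_k\,(x^{k+1}_j-x^k_{j+1})$. For every $a\in\mathbb R^N$, the limit*
$$
\mathcal G=\lim_{J\to\infty}\Big(\sum_{j=1}^J\gamma_j-\log J\Big)
$$
*exists almost surely and has the Gumbel law $\mathrm P(\mathcal G\le s)=\exp(-e^{-s})$. The variable $x^1_1-\mathcal G$ is independent of $\mathcal G$, and*
$$
x^1_1-\mathcal G\ \overset{\rm law}{=}\ \log Z. \tag{1.7}
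$$
*In particular, $\mathrm P(x^1_1\le s)=\mathrm E\exp(-e^{-s}Z)$ for all $s\in\mathbb R$.*

Take $a=0$. As $t\to\infty$ the $N\times N$ diagonal blocks of $H/\sqrt t$ formally decouple, and (1.7) degenerates to the identity of [1, 13]. In another direction, let $t=\sqrt{NT}$ and $N\to\infty$. Then $Z/\mathrm EZ$ converges in law to $\sqrt{2\pi T}\,\mathcal Z(T,0)$, where $\mathcal Z$ solves the stochastic heat equation with delta initial data [23]. Thus $x^1_1-\mathcal G$, after centering, converges in law to the narrow wedge solution of the KPZ equation at a point.

The main step is to show that the array (1.3) has an exponential density on its interlacing polytope. We obtain this by Gaussian integration by parts along a vector field that moves one eigenvalue at a time. The field comes from the Gelfand–Tsetlin system of Guillemin and Sternberg [14]. Its use is also suggested by the case $N=1$, where (1.2) on a half-line is the Benjamin–Ono Lax operator, whose spectral gaps are action variables [10]. We then remove the noncolliding condition with a determinantal weight, following the method of [20, 21].

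Section 2 contains the estimates on finite submatrices, and Section 3 proves Theorem 1.1. In Section 4 we find the joint law of the array (1.3). Theorems 1.2 and 1.3 are deduced in Sections 5 and 6, and Section 7 lists some questions that remain.

## 2 Estimates for finite submatrices

### 2.1 Gaussian bounds

We write $U\prec V$ if for all $\epsilon,p>0$ we have $\mathrm P(|U|>n^\epsilon V)\le n^{-p}$ for large $n$. Such bounds hold simultaneously for polynomially many indices. Constants may depend on $N,t,a$ and on indices declared fixed. Let $D=\operatorname{diag}(1+|i|)$, and note that $a_i=-i/N+O(1)$.

For $u\in\ell^2(\mathbb Z)$ put $\hat u_b(\theta)=\sum_m u(b+mN)e^{\mathrm im\theta}$, $1\le b\le N$. Let $U_m=(X_{b+mN,c})_{b,c=1}^N$. We denote by $X^{(L)}$ the banded truncation of $X$ that acts on $\hat u$ as multiplication by
$$
U^{(L)}(\theta)=\sum_{|m|\le L}U_me^{\mathrm im\theta}.
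$$

Consider a trigonometric polynomial of degree $O(n)$ with $r$ Gaussian coefficients of bounded variance, independent up to complex conjugation. Each of its values is Gaussian with variance $O(r)$, and its derivative is $\prec n^2$. A union bound on a grid of mesh $n^{-2}$ gives
$$
\text{its supremum norm is}\ \prec r^{1/2}. \tag{2.1}
$$

**Lemma 2.1.** *We have $\|X^{(L)}\|\prec n^{1/2}$ for $L\le4n$, and $\|X^I\|\prec|I|^{1/2}$ for $I\subset[-4n,4n]$. Simultaneously for all $u,v$ supported in $[-4n,4n]$,*
$$
|\langle u,Xv\rangle|\prec\|D^{1/2}u\|\,\|v\|+\|u\|\,\|D^{1/2}v\|. \tag{2.2}
$$
*For fixed $k$ and $n'\le2n$, there is $\kappa\prec1$ such that*
$$
D\le C\big(\kappa-H^{[k,n']}\big). \tag{2.3}
$$

*Proof.* The norm bounds follow from (2.1), since $X^I$ is a submatrix of $X^{(|I|)}$. For (2.2), split $u$ and $v$ according to the dyadic size of $1+|i|$. The block joining scales $2^\alpha\le2^\beta$ has norm $\prec2^{\beta/2}$, and there are $O(\log^2n)$ blocks.

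By (2.2), $\pm X\le\delta D+O_\prec(1)$ on $[-4n,4n]$ for each fixed $\delta>0$. This gives (2.3), because $-tA\ge(t/N)D-C$ on $[k,\infty)$. ∎

### 2.2 Removal of remote sites

Fix $d\in\mathbb Z$. We compare $H^I$ with a larger matrix $H'$ on $I'\supset I$ in two situations.

- **(A)** $I=[k,n]$ and $I'=[k,n']$, with $-n\le k\le d$ and $n\le n'\le2n$. Here $H'=H^{I'}$ and $\nu=\nu_{n'}-\nu_n$.
- **(B)** $I=[-n,n]$ and $I'=[-n',n']$, with any $n'\ge10Nn$. Here $H'=(tA+X^{(L)})^{I'}$ with $2n\le L\le4n$, and $\nu=0$.

In both cases $H'$ restricts to $H^I$ on $I$.

**Lemma 2.2.** *In both cases*
$$
|\mu_d(H')-\nu-\mu_d(H^I)|\prec n^{-1/8}.
$$
*For fixed $k$, the resolvents $R_n=(H^{[k,n]}-\nu_n-\mathrm i)^{-1}$ satisfy $\|R_{n'}-R_n\|\prec n^{-1/8}$ for $n\le n'\le 2n$.*

*Proof.* Let $\bar I=I'\setminus I$ and let $Y$ be the $I\times\bar I$ block of $H'$. Then $\|Y\|\prec n^{1/2}$. Since $|a_p|\ge n/2N$ on $\bar I$, Lemma 2.1 gives, simultaneously for $|z|\le n^{1/2}$,
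$$
(z-H'^{\bar I})^{-1}=(-tA^{\bar I})^{-1}+O_\prec(n^{-3/2}).
$$
Hence $\Sigma(z)=Y(z-H'^{\bar I})^{-1}Y^*$ has norm $\prec1$. It differs by $O_\prec(n^{-1/2})$ in norm from the matrix with entries
$$
\Sigma^0_{ij}=\sum_{p\in\bar I}\frac{Y_{ip}\overline{Y_{jp}}}{-ta_p}.
$$

Let $|i|,|j|\le n^{1/4}$. This sum has $O(n)$ nonzero terms of size $1/n$, and each independent Gaussian occurs in boundedly many of them. Its variance is therefore $O(1/n)$. Since it is a Gaussian quadratic form, it is within $O_\prec(n^{-1/2})$ of its mean.

That mean is $\delta_{ij}(\nu+O(n^{-3/4}))$. In case (A) this follows from $\sum_{n<p\le n'}(-a_p)^{-1}=\nu+O(1/n)$. In case (B) the terms $p$ and $-p$ cancel to leading order, with $O(n^{1/4})$ terms unmatched.

Thus $\Sigma(z)-\nu$ has norm $\prec n^{-1/4}$ on the window $|i|\le n^{1/4}$, and norm $\prec1$ on all of $I$. Consequently
$$
\big\|D^{-1/2}(\Sigma(z)-\nu)D^{-1/2}\big\|\prec n^{-1/8}. \tag{2.4}
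$$

Next let $|s|\le t/4N$. Up to scalars $\prec1$, the matrix $H^I+sD$ lies between $tA-(t/2N)D$ and $tA+(t/2N)D$. So $|\mu_d(H^I+sD)|\prec1$. Let $\psi$ be a unit eigenvector for this eigenvalue. Pairing the eigenvalue equation with the vector $-\operatorname{sgn}(i)\psi(i)$ and using (2.2), we get $\langle\psi,D\psi\rangle\prec1$. Therefore $s\mapsto\mu_d(H^I+sD)$ has Lipschitz constant $\prec1$.

For real $|z|\le n^{1/2}$, the matrix $H'^{\bar I}-z$ has the same inertia as $A^{\bar I}$. Inertia is additive under Schur complements, so with our labelling
$$
\mu_d(H')>z\iff\mu_d\big(H^I+\Sigma(z)\big)>z.
$$
Together with (2.4) and the Lipschitz bound, this proves the first claim.

For the second, take $z=\nu_{n'}+\mathrm i$. The Schur formula gives
$$
(R_{n'})^I-R_n=R_n\,(\nu-\Sigma(z))\,(R_{n'})^I.
$$
By (2.3), $\|R_nD^{1/2}\|\prec1$ and $\|D^{1/2}R_{n'}\|\prec1$, so (2.4) applies. The other blocks of $R_{n'}$ are $\prec n^{-1/2}$ by the same formula. ∎

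## 3 Proof of Theorem 1.1

### 3.1 The limiting operator

Fix $k$. Apply Lemma 2.2 along dyadic scales and use the Borel–Cantelli lemma. Almost surely, each $\mu_d(H^{[k,n]})-\nu_n$ converges to a finite limit, and $R_n$ converges to a compact operator $R$ with $\|R-R_n\|\prec n^{-1/8}$. The identities $R-R^*=2\mathrm iRR^*=2\mathrm iR^*R$ pass to the limit. Hence $R$ is the resolvent of a self-adjoint operator, provided that its range is dense.

Fix a basis vector $e_j$. The matrix $T_n=\kappa-H^{[k,n]}$ is positive and $\langle e_j,T_ne_j\rangle\prec1$. Let $v_n$ be the spectral projection of $e_j$ on $\{T_n\le n^{1/16}\}$. Then $v_n\to e_j$, and $v_n=R_nu_n$ with $\|u_n\|\prec n^{1/16}$. It follows that $Ru_n\to e_j$, so the range is dense.

This defines $\mathcal H_k$. By norm resolvent convergence, its eigenvalues with multiplicity are
$$
x^k_j=\lim_{n\to\infty}\big(\mu_{k+j-1}(H^{[k,n]})-\nu_n\big).
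$$
Cauchy interlacing gives (1.3) with weak inequalities. The periodicity in (1.3) holds because $H^{[k+N,n+N]}$ is a translate of $H^{[k,n]}-t$.

### 3.2 Strict interlacing

Write $X=\sum_\alpha X_\alpha E_\alpha$, where the $X_\alpha$ are independent real Gaussians of variance $t$ and the $E_\alpha$ form a basis of the banded periodic Hermitian matrices. We first note that
$$
\text{for nonzero }u,v\in\ell^2([k,\infty))\text{ there is }\alpha\text{ with }\langle u,E_\alpha v\rangle\ne0. \tag{3.1}
$$
Indeed, choose nonzero components $\hat u_b$ and $\hat v_c$. Up to powers of $e^{\mathrm i\theta}$ they belong to the Hardy space, so they are nonzero almost everywhere. The Fourier coefficients of $\overline{\hat u_b}\,\hat v_c$ are linear combinations of the numbers $\langle u,E_\alpha v\rangle$, which proves (3.1).

Adding $s$ to $X_\alpha$ adds to $\mathcal H_k$ the compression of the bounded operator $sE_\alpha$. This family has an orthonormal basis of eigenvectors that, together with the eigenvalues, is analytic in $s\in\mathbb R$ [19, Theorem VII.3.9]. For $s$ outside a countable set, two eigenvalue branches that meet at $s$ coincide identically, and an eigenvector branch whose $k$th component vanishes at $s$ has this property identically.

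First-order perturbation theory and Fubini's theorem now give the following, almost surely and for every $\alpha$.

- If $\psi\perp\psi'$ lie in one eigenspace, then $\langle\psi,E_\alpha\psi'\rangle=0$.
- If $\psi$ belongs to a simple eigenvalue with reduced resolvent $R^\perp$, and $\psi(k)=0$, then $\langle R^\perp e_k,E_\alpha\psi\rangle=0$. Here $R^\perp e_k\neq0$ because $e_k\perp\psi$.

By (3.1), every eigenvalue is simple and no eigenvector vanishes at $k$.

Let $R(z)$ be the resolvent of $\mathcal H_k$. Passing to the limit from finite matrices, we see that the resolvent of $\mathcal H_{k+1}$ is
$$
R(z)-\frac{R(z)e_ke_k^*R(z)}{\langle e_k,R(z)e_k\rangle}.
$$
At each eigenvalue of $\mathcal H_k$ the poles of the two terms cancel. So the two spectra are disjoint, and (i) is proved.

### 3.3 The far end of the spectrum

For fixed $L$, the operator $X^{(L)}$ is bounded. If we enlarge an interval containing $[-n,n]$, the Schur correction $\Sigma(z)$ for $tA+X^{(L)}$ is therefore $O(1/n)$. It follows that the limits
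$$
\lambda^{(L)}_d=\lim_{I\uparrow\mathbb Z}\mu_d\big((tA+X^{(L)})^I\big)
$$
exist and list the spectrum of $tA+X^{(L)}$. They depend continuously on $X^{(L)}$ and satisfy $\lambda^{(L)}_{d+N}=\lambda^{(L)}_d-t$.

Case (B) of Lemma 2.2 gives $|\lambda_d^{(L)}-\mu_d(H^{[-n,n]})|\prec n^{-1/8}$ for $2n\le L\le4n$. These errors are summable along geometric sequences. So $\lambda^{(L)}_d$ and $\mu_d(H^{[-n,n]})$ converge almost surely to a common limit $\lambda_d$. Case (A) with $k=-m$ and $n=m,2m,4m,\dots$ gives
$$
x^{-m}_{d+m+1}+\nu_m-\mu_d\big(H^{[-m,m]}\big)\to0.
$$
This proves (ii).

Now let $a\in\mathcal A$. On $\hat u$, the operator $tA+X^{(L)}$ acts as $t\,(\mathrm i\partial_\theta+\operatorname{diag}a)+U^{(L)}(\theta)$. Hence the numbers $\exp(2\pi\mathrm i\lambda^{(L)}_d/t)$, $1\le d\le N$, are the eigenvalues of $g(2\pi)$, where
$$
g'=\mathrm i\big(\operatorname{diag}a+U^{(L)}/t\big)g,\qquad g(0)=1. \tag{3.2}
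$$
Taking determinants shows that $\sum_{d=1}^N(\lambda_d^{(L)}-H_{dd})\in t\mathbb Z$. Scaling $X^{(L)}$ continuously to zero shows that this sum vanishes. A point $y\in\overline{\mathcal A}$ is a continuous function of the multiset $\{e^{2\pi\mathrm iy_d}\}$ and the sum $\sum_dy_d$.

The function $U^{(L)}$ is a Fourier truncation of Hermitian white noise of intensity $2\pi t$. By the Wong–Zakai theorem for Karhunen–Loève approximations [9, Section 15.4], the solution of (3.2) converges in probability to the Stratonovich solution. Multiplying that solution by $e^{-\mathrm i\theta\operatorname{diag}a}$ removes the drift and conjugates the noise, preserving its law and its trace.

So $\lambda/t$ is the lifted spectrum of a Brownian motion on $U(N)$ started from $e^{2\pi\mathrm i\operatorname{diag}a}$ and run until the variance is $(2\pi)^2/t$. By [6], it has the law of (1.5) at time $1/t$. ∎

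The process (1.5) is the transform by $\Delta$ of Brownian motion killed on leaving $\mathcal A$ [15]. Let $\Lambda_1,\dots,\Lambda_N$ be independent Gaussians with means $ta_c$ and variance $t$. The reflection principle then gives
$$
\mathrm E\,\varphi(\lambda)=\frac{\mathrm E[\varphi(\Lambda)\Delta(\Lambda/t)]}{\mathrm E\,\Delta(\Lambda/t)} \tag{3.3}
$$
for every bounded $\varphi$ invariant under permutations and the translations $t(e_b-e_c)$.

## 4 Joint law of the eigenvalues

### 4.1 Moving a single eigenvalue

We call $(x^k_j)_{k\in\mathbb Z}$ the $j$th *row*. It is determined by its entries with $1\le k\le N$.

**Proposition 4.1.** *Given row $J$, the rows $1,\dots,J-1$ have density proportional to*
$$
\exp\Big\{-\sum_{k=1}^N\sum_{j<J}(a_{k-1}-a_k)\,x^k_j\Big\}
$$
*on the set defined by (1.3).*

*Proof.* Fix $k$, $j$ and $\delta>0$, and let $x$ be the $j$th largest eigenvalue of $H^{[k,n]}$. Let $\Psi$ be a fixed smooth, compactly supported function of finitely many eigenvalues of the matrices $H^{[l,n]}-\nu_n$ with $|l-k|<N$, including $x-\nu_n$. Assume that on its support $x$ is at distance at least $\delta$ from the spectra of $H^{[k-1,n]}$ and $H^{[k+1,n]}$. In Steps 1–3 we work on this support. There $x$ is simple by interlacing, and all eigenvalues on which $\Psi$ depends are $\prec1$.

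*Step 1: a vector field.* Let $\xi$ be the eigenvector of $H^{[k,n]}$ for $x$ with $\xi(k)=1$. Let $\eta$ be the vector supported on $[k-1,n]$ such that
$$
\eta(k-1)=1,\qquad \eta\perp\xi,\qquad (H-x)\eta=0\ \text{ on }[k+1,n].
$$
Explicitly, let $\tilde R$ be $(H^{[k+1,n]}-x)^{-1}$ extended by zero. Then $\xi=e_k-\tilde RXe_k$, and $\eta$ is the component of $e_{k-1}-\tilde RXe_{k-1}$ orthogonal to $\xi$.

Put $\omega=(H\xi)(k-1)$. Computing $\langle\eta,(H-x)\xi\rangle$ in two ways, we find
$$
(H-x)\xi=\omega\,e_{k-1}\ \text{ on }[k-1,n],\qquad (H-x)\eta=\bar\omega\,e_k\ \text{ on }[k,n]. \tag{4.1}
$$
The first relation gives $|\omega|\ge\delta$. Differentiate it along a variation $\dot H$ and pair with $\eta$. Since $\eta\perp\xi$ and $\dot\xi$ is supported on $[k+1,n]$, we get $\dot\omega=\langle\eta,\dot H\xi\rangle$.

Let $Se_i=e_{i+N}$, and write $\operatorname{tr}P=\sum_{i=1}^NP_{ii}$ for periodic $P$. The basis $E_\alpha$ is orthonormal for $\operatorname{tr}(PQ)$. Define
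$$
B=\sum_\alpha\frac{\partial_\alpha\omega}{\omega}E_\alpha=\frac1\omega\sum_{m\in\mathbb Z}S^{-m}\xi\eta^*S^m,\qquad V=[B,H].
$$
The matrix $B$ is banded and periodic, and $V$ is periodic. We regard $V$ as a complex vector field.

*Step 2: integration by parts.* We claim that
$$
\mathrm E[\partial_V\Psi]=(a_{k-1}-a_k)\,\mathrm E[\Psi]. \tag{4.2}
$$
Choose a band containing all entries on which $B$ and $\Psi$ depend, and let $X'$ be the part of $X$ in this band. With $\alpha,\beta$ ranging over the band, the components of $V$ are
$$
V_\alpha=\sum_\beta\frac{\partial_\beta\omega}{\omega}\operatorname{tr}\big(E_\alpha[E_\beta,H]\big).
$$
The function $\Psi$ is Lipschitz. On its support, the $V_\alpha$ and their derivatives are bounded by a polynomial in $n$ and the entries. So Gaussian integration by parts applies and gives
$$
\mathrm E[\partial_V\Psi]=\mathrm E\Big[\Psi\Big(t^{-1}\operatorname{tr}(X'V)-\sum_\alpha\partial_\alpha V_\alpha\Big)\Big].
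$$

The divergence is zero. Indeed, $\partial_\alpha(\partial_\beta\omega/\omega)$ is symmetric in $\alpha,\beta$, while $\operatorname{tr}(E_\alpha[E_\beta,H])$ is antisymmetric, and $\operatorname{tr}(E_\alpha[E_\beta,E_\alpha])=0$.

The term $\operatorname{tr}(X'[B,X])=\operatorname{tr}(X'[B,X-X'])$ has mean zero given $X'$. By (4.1), what remains is
$$
\operatorname{tr}(X'[B,A])=\omega^{-1}\langle\eta,[A,H-x]\xi\rangle=a_{k-1}-a_k.
$$
This proves (4.2).

*Step 3: the action on eigenvalues.* The finite matrices have simple spectra almost surely, because their discriminants are nonzero polynomials, as tridiagonal choices of $X$ show. Let $y$ be one of the eigenvalues in $\Psi$, belonging to $H^{[l,n]}$, with unit eigenvector $\phi$. Put $\phi_m=S^m\phi$, an eigenvector of $H^{[l+mN,n+mN]}$ with eigenvalue $y-mt$. Then $\partial_Vy=\omega^{-1}\sum_mC_m$, where for any real $z$
$$
C_m=\langle\phi_m,\xi\rangle\langle\eta,(H-z)\phi_m\rangle-\langle\phi_m,(H-z)\xi\rangle\langle\eta,\phi_m\rangle.
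$$

Consider first $m=0$. If $l>k$, take $z=x$, and if $l<k$, take $z=y$. In both cases $C_0=0$. If $l=k$, then (4.1) gives $C_0=\omega\,\phi(k)\langle\phi,\xi\rangle$. This equals $\omega$ when $y$ is the eigenvalue $x$, and $0$ otherwise.

For $m\ne0$, only the right endpoint $n$ contributes. Write $w^+=\mathbf 1_{(n,\infty)}Xw$. If $m\ge1$, then $l+mN>k$, and we take $z=x$. If $m\le-1$, then $l+mN<k$, and we take $z=y-mt$. In either case $|C_m|$ is at most a sum of two products $\alpha_p\beta_p$, where $p=|m|N$,
$$
\alpha_p=\Big|\sum_i\overline{u(i)}\,v(i+p)\Big|,\qquad \beta_p=\Big|\sum_{n-p<i\le n}\overline{u'(i)}\,w^+(i+p)\Big|,
$$
and $u,u',v,w\in\{\xi,\eta,\phi\}$.

We estimate these vectors. By (2.3) and the gap $\delta$, we have $\|D^{1/2}\tilde RD^{1/2}\|\prec1$ and $\|D^{1/2}\phi\|\prec1$. So each $u\in\{\xi,\eta,\phi\}$ satisfies $\|D^{1/2}u\|\prec1$, whence $\|u\|_1\prec1$ and $|(Xu)(i)|\prec1$. The eigenvalue equations then give $|u(i)|\prec(1+|i|)^{-1}$. Therefore $\alpha_p\prec1/p$, and $\alpha_p=0$ for $p>n+O(1)$.

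Split $\sum_p\alpha_p\beta_p$ into three parts.

- For $p\le n^{3/4}$ we have $\beta_p\prec p/n$. These terms contribute $\prec n^{-1/4}$.
- For larger $p$, the part of $u'$ on $i\le n^{3/4}$ matters only if $p>n-n^{3/4}$, and then it contributes $\prec1$ to $\beta_p$. The total is again $\prec n^{-1/4}$.
- The rest of $u'$ has norm $\prec n^{-3/8}$, and so has $(\alpha_p)_{p>n^{3/4}}$. The Hankel matrix $(w^+(i+p))_{i,p}$ has norm at most
$$
\|w\|_1\max_r\sup_\theta\Big|\sum_{n<q\le4n}X_{qr}e^{\mathrm iq\theta}\Big|\prec n^{1/2}
$$
by (2.1). The Cauchy–Schwarz inequality gives a contribution $\prec n^{-1/4}$.

Hence $\partial_V\Psi=\partial\Psi/\partial x+O_\prec(n^{-1/4})$. By the polynomial bounds of Step 2, the error also tends to zero in expectation.

*Step 4: the limit.* Letting $n\to\infty$ in (4.2), we obtain for the limiting array
$$
\mathrm E\big[\partial\Psi/\partial x^k_j\big]=(a_{k-1}-a_k)\,\mathrm E[\Psi]. \tag{4.3}
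$$
For $j<J$, this covers every smooth function of rows $1,\dots,J$ with compact support in the open set (1.3). To see this, write the function in terms of the levels $k,\dots,k+N-1$. Multiply it by narrow cutoffs, equal to one at zero, in the variables $x^{k-1}_i-x^{k+N-1}_i-t$ for $i=j,j+1$. These cutoffs enforce the gap condition at finite $n$, do not involve $x^k_j$, and equal one in the limit.

By Theorem 1.1, the law of the rows is carried by this open set. By (4.3), the law divided by the stated exponential has zero distributional derivatives in all variables with $j<J$. The sections at fixed row $J$ are convex, so the proposition follows. ∎

### 4.2 Noncolliding walks

In the rest of Section 4 we assume $a\in\mathcal A$, so that $(a_i)_{i\in\mathbb Z}$ is strictly decreasing.

For $c\in\mathbb Z$ define a law $\mathrm P_c$ as follows. Let $\Lambda$ be Gaussian with mean $ta_c$ and variance $t$. Let $\mathcal E_r$, $r<c$, be exponential with rates $a_r-a_c$, all these variables being independent. Put
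$$
W_l=\Lambda+\lim_{m\to\infty}\Big(\sum_{r=-m}^{l-1}\mathcal E_r-\nu_m\Big),\qquad l\le c. \tag{4.4}
$$
The limit exists because $\mathrm E\,\mathcal E_r=N/|r|+O(r^{-2})$ and the variances are summable. Also $W_l+\nu_{|l|}\to\Lambda$ as $l\to-\infty$.

Let $\mathbf P$ be the law of independent walks $(\Lambda_c,W^c)$ with laws $\mathrm P_c$, $1\le c\le N$. Extend them by $W^{c+N}_{l+N}=W^c_l-t$ and $\Lambda_{c+N}=\Lambda_c-t$. We match walks with arrays by
$$
W^c_l\longleftrightarrow x^l_{c-l+1}.
$$
Each walk is increasing, so (1.3) becomes the noncolliding event
$$
\Omega=\{W^c_l>W^{c+1}_{l+1}\ \text{ for all }l\le c\}.
$$
Write $\mathbf P_\lambda$ for $\mathbf P$ conditioned on $(\Lambda_1,\dots,\Lambda_N)=\lambda$.

**Lemma 4.2.** *Given $\lambda$, the eigenvalue array has law $\mathbf P_\lambda(\,\cdot\mid\Omega)$.*

*Proof.* Start the walks from given positions in row $J$. In the exponent of their joint density, the coefficient of $W^c_l$ is
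$$
-(a_{l-1}-a_c)+(a_l-a_c)=-(a_{l-1}-a_l).
$$
So Proposition 4.1 says that, given row $J$, the earlier rows are these walks conditioned not to collide.

Let $J\to\infty$. By Theorem 1.1, the starting positions plus $\nu_J$ converge almost surely to $\lambda\in t\mathcal A$. Fix such a sequence of starting positions. The walks started from them can be realized as $W^c_l+o^c_J$, where $W$ has law $\mathbf P_\lambda$ and $o^c_J\to0$ almost surely.

The gaps $W^c_l-W^{c+1}_{l+1}$ are almost surely nonzero, and they tend to $\lambda_c-\lambda_{c+1}>0$. So the indicators of noncollision converge to $\mathbf 1_\Omega$. Moreover $\mathbf P_\lambda(\Omega)>0$, because the gaps are eventually positive and finitely many further steps preserve the order with positive probability.

Thus, for a bounded continuous function of finitely many rows, the conditional expectation given row $J$ converges almost surely to its mean under $\mathbf P_\lambda(\,\cdot\mid\Omega)$. Multiply by a bounded continuous function of the centered row $J$ and take expectations to conclude. ∎

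### 4.3 Determinantal weights

The next lemma is a version of the Karlin–McGregor cancellation on a cylinder; compare [11].

**Lemma 4.3.** *Let $v\colon\mathbb R\to\mathbb C^N$ be bounded and measurable, with $v(x-t)=\zeta v(x)$ for a constant $\zeta\neq0$. Let $f_l\colon\mathbb R\to[0,1]$ be measurable, with $f_{l+N}(x-t)=f_l(x)$. Put $\mathbf Y_c=v(\Lambda_c)\prod_{l\le c}f_l(W^c_l)$. Then*
$$
\mathbf E\big[\det(\mathbf Y_1,\dots,\mathbf Y_N)\mathbf 1_\Omega\big]=\mathbf E\det(\mathbf Y_1,\dots,\mathbf Y_N).
$$

*Proof.* Define integrable vector-valued functions by $g_l(y)\,dy=\mathrm E_l[\mathbf Y_l;W_l\in dy]$. They satisfy $g_{l+N}(y-t)=\zeta g_l(y)$.

For $c>l$, the law of $(\Lambda,(W_r)_{r\le l})$ under $\mathrm P_c$ is its law under $\mathrm P_l$ tilted by $e^{(a_c-a_l)W_l}$. This is seen by tilting each independent summand in (4.4). The tilt cancels the dependence on $W_l$ in the density of the next exponential step. Hence
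$$
\mathrm E_c[\mathbf Y_c;\,W_l\in dy,\,W_{l+1}\in dw_{l+1},\dots,W_c\in dw_c]=g_l(y)\,\mathbf 1(y<w_{l+1})\,dy\cdot\rho(w)\,dw \tag{4.5}
$$
with a scalar function $\rho$. Taking $c=l+1$, we see that
$$
g_{l+1}(w)\ \text{ is a scalar multiple of }\ \int_{-\infty}^wg_l(y)\,dy. \tag{4.6}
$$

Let $\Omega_j$ be the event that rows $1,\dots,j$ are ordered, and let $\Omega_0$ be the whole space. We show that $\Omega_j$ and $\Omega_{j-1}$ give the same expectation. Denote row $j-1$, which is ordered, by $(w_c)$, with $w_c=+\infty$ if $j=1$. By (4.5), it suffices to show that the last product may be deleted from
$$
\int\prod_{c=1}^N\mathbf 1(y_c<w_c)\,dy_c\ \det\big(g_{c-j+1}(y_c)\big)_{c=1}^N\ \prod_{c=1}^N\big(1-\mathbf 1(y_c\le y_{c+1})\big),
$$
where $y_{N+1}=y_1-t$.

Expand that product over subsets of $\mathbb Z/N\mathbb Z$. The full set contributes nothing, since it requires $y_1\le y_1-t$. Any other nonempty subset contains some $c$ but not $c-1$. Then the only constraint on $y_c$ is $y_c\le y_{c+1}$, because $y_{c+1}<w_{c+1}\le w_c$. After integration over $y_c$, the columns $c$ and $c+1$ (modulo $N$) are linearly dependent by (4.6). So only the empty set contributes.

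Letting $j\to\infty$ finishes the proof. ∎

As in [20, 21], we take Lagrange interpolation functions and average them over an imaginary Gaussian shift. With $\tilde{\mathsf B}$ a centered Gaussian of variance $t$, put
$$
\Phi_b(z)=\prod_{c\ne b}\frac{\sin\pi(z-a_c)}{\sin\pi(a_b-a_c)},\qquad M_b(x)=\mathrm E\,\Phi_b\Big(\frac{x+\mathrm i\tilde{\mathsf B}}t\Big),\qquad 1\le b\le N.
$$
The $\Phi_b$ form a basis of the span of the functions $e^{2\pi\mathrm imz}$, $m=-\frac{N-1}2,\dots,\frac{N-1}2$. The averaging replaces each of these by $e^{2\pi\mathrm imx/t+2\pi^2m^2/t}$. It follows that $M_b(x-t)=(-1)^{N-1}M_b(x)$ and
$$
\mathrm E_c\big[M_b(\Lambda)e^{(z-a_c)\Lambda}\big]=e^{t(z^2-a_c^2)/2}\,\Phi_b(z). \tag{4.7}
$$
Moreover, $\det[M_b(\Lambda_c)]$ is a constant multiple of $\Delta(\Lambda/t)$. Its mean is $\det[\Phi_b(a_c)]=1$, so it equals $\Delta(\Lambda/t)/\mathbf E\,\Delta(\Lambda/t)$.

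**Proposition 4.4.** *The eigenvalue array has law*
$$
\widehat{\mathbf P}=\det[M_b(\Lambda_c)]\,\mathbf 1_\Omega\,\mathbf P.
$$
*For $f_l$ as in Lemma 4.3,*
$$
\mathrm E\prod_{k=1}^N\prod_{j\ge1}f_k(x^k_j)=\det_{1\le b,c\le N}\ \mathrm E_c\Big[M_b(\Lambda)\prod_{l\le c}f_l(W_l)\Big]. \tag{4.8}
$$

*Proof.* On $\Omega$ we have $\Lambda/t\in\overline{\mathcal A}$, so $\widehat{\mathbf P}$ is a positive measure. Given $\Lambda$, it has the conditional law found in Lemma 4.2. It remains to compare the marginals.

Let $q(x)$ be $e^{\mathrm i\theta x}$ times a continuous $t$-periodic function, with $\theta\in\mathbb R$. Lemma 4.3 with $f_l=1$ and $v=(qM_b)_b$, followed by (3.3), gives
$$
\widehat{\mathbf E}\prod_{c=1}^Nq(\Lambda_c)=\mathrm E\prod_{c=1}^Nq(\lambda_c).
$$
These test functions include the constant $1$, and their class is closed under multiplication and conjugation. They determine the sum of the coordinates and their multiset modulo $t$, so they generate the Borel sets of $t\overline{\mathcal A}$. Hence the marginals agree.

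Finally, (4.8) follows from Lemma 4.3 with $v=(M_b)_b$ and the independence of the walks. ∎

## 5 Proof of Theorem 1.2

First let $a\in\mathcal A$. Define
$$
F_k(z)=e^{tz^2/2}\prod_{l=k-N}^{k-1}\Gamma(a_l-z),\qquad\text{so that}\qquad F_{k+1}(z)=\frac{F_k(z)}{a_k-z}.
$$
Under $\mathrm P_c$, the mean of $e^{(z-a_c)\mathcal E_r}$ is $(a_r-a_c)/(a_r-z)$. We multiply these factors by Euler's product formula for $\Gamma$. The divergent power in that formula is cancelled by the centering $\nu_m$ in (4.4). With (4.7) this gives
$$
\mathrm E_c\big[M_b(\Lambda)e^{(z-a_c)W_k}\big]=\Phi_b(z)\frac{F_k(z)}{F_k(a_c)},\qquad k\le c,\quad\operatorname{Re}z<a_{k-1}.
$$

By Laplace inversion and independence of increments, for $k_1<\dots<k_r\le c$ the measure $\mathrm E_c[M_b(\Lambda);W_{k_1}\in dx_1,\dots,W_{k_r}\in dx_r]$ has density
$$
h_b(k_1,x_1)\,\prod_{i=1}^{r-1}q(k_i,x_i;k_{i+1},x_{i+1})\ \sigma_c(k_r,x_r). \tag{5.1}
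$$
Here, with vertical contours to the left of all poles,
$$
\begin{gathered}
h_b(k,x)=\int\Phi_b(z)F_k(z)e^{-zx}\frac{dz}{2\pi\mathrm i},\qquad \sigma_c(k,x)=\frac{e^{a_cx}}{F_k(a_c)},\\
q(k,x;l,y)=\int\frac{F_l(z)e^{-zy}}{F_k(z)e^{-zx}}\frac{dz}{2\pi\mathrm i}.
\end{gathered}
$$

Let $\chi\colon\mathbb R\to[-1,0]$ be measurable with compact support. In (4.8) take $f_{1+mN}(x-mt)=1+\chi(x)$, and let all other $f_l$ equal $1$. Expand the product in powers of $\chi$. The expansion has bounded degree, because successive values of $W_{1+mN}+mt$ are more than $t$ apart.

We bring every factor of (5.1) back to level $1$. Put $\zeta=(-1)^{N-1}$ and use
$$
F_{1+mN}(z-m)\,e^{-(z-m)(x-mt)}=e^{mx-m^2t/2}\,F_1(z)e^{-zx},\qquad \Phi_b(z-m)=\zeta^m\Phi_b(z).
$$
The factors $e^{mx-m^2t/2}$ cancel in (5.1). Set $h_b(y)=h_b(1,y)$ and
$$
s_c(x)=\sum_{m\ge0}\zeta^m\sigma_{c+mN}(1,x),\qquad Q(x,y)=\sum_{m\ge1}\zeta^m\int e^{(z-m)x-zy}\frac{F_1(z)}{F_1(z-m)}\frac{dz}{2\pi\mathrm i}.
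$$
Then the $(b,c)$ entry in (4.8) is
$$
\delta_{bc}+\int h_b\,\chi\,(1-Q\chi)^{-1}s_c\,dx.
$$

Up to smooth factors, the $m$th term of $Q$ is a convolution of $mN\ge2$ exponential densities evaluated at $y-x-mt$. So $Q$ is locally Lipschitz and vanishes for $y\le x+t$. On a compact interval, $Q\chi$ is therefore trace class and nilpotent, and $\det(1-Q\chi)=1$. As in the Eynard–Mehta argument [7], the determinant identity for finite-rank perturbations yields
$$
\mathrm E\prod_{j\ge1}\big(1+\chi(x^1_j)\big)=\det(1+K\chi),\qquad K(x,y)=\sum_{c=1}^Ns_c(x)h_c(y)-Q(x,y). \tag{5.2}
$$

We check that this kernel is (1.6). Choose $a_1<\varrho<a_0$, and let $\Pi(z)=\prod_b\sin\pi(z-a_b)$. By the reflection formula, the integrand of (1.6) is
$$
e^{wx-zy}\,\frac{F_1(z)\Pi(z)}{F_1(w)\Pi(w)}\,\frac{\pi}{\sin\pi(z-w)}.
$$
Its residue at $w=a_c-m$, $m\ge0$, is $\zeta^m\sigma_{c+mN}(1,x)\Phi_c(z)F_1(z)e^{-zy}$. Its residue at $w=z-m$, $m\ge1$, is
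$$
-\zeta^me^{(z-m)x-zy}\frac{F_1(z)}{F_1(z-m)}=-\frac{\zeta^me^{(z-m)x-zy+tmz-tm^2/2}}{\prod_{b=1}^N\prod_{r=1}^m(r+a_b-z)}. \tag{5.3}
$$
The factor $e^{-tw^2/2}$ allows us to close $\mathcal C_z$ at $-\infty$, and the sum of the residues gives (5.2).

It remains to remove the restrictions on $a$ and $\varrho$. For $|\operatorname{Im}z|\ge2$, the inner integral in (1.6) is an integral over a fixed loop around a real half-line, plus the residues (5.3). The first part has Gaussian decay in $\operatorname{Im}z$, and the second is $O(|z|^{-N})$. These bounds are locally uniform in $x,y,\varrho$ and in $a$ near $\mathbb R^N$. So (1.6) does not depend on $\varrho$, and by Hadamard's inequality its Fredholm series is analytic in $a$.

Changing $a$ only shifts the means of the $N$ Gaussians $H_{11},\dots,H_{NN}$. Hence the laws of $H$ for different $a$ are equivalent, and
$$
\text{the expectation of any bounded function of }H\text{ is entire in }a. \tag{5.4}
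$$
Thus the first identity in (5.2), with the kernel (1.6), holds for all $a\in\mathbb R^N$. Expanding in $\chi$ identifies the correlation functions. ∎

## 6 Proof of Theorem 1.3

We use one result on the polymer. O'Connell's Theorem 3.1(4) in [24], combined with the Bump–Stade identity as in his Corollary 4.2 (the case $a=0$), gives
$$
\mathrm E\exp(-e^{-s}Z)=\frac1{N!\,(2\pi\mathrm i)^N}\int\prod_{i=1}^Ne^{(a_i-z_i)s+t(z_i^2-a_i^2)/2}\,\frac{\prod_{i,l=1}^N\Gamma(a_l-z_i)}{\prod_{i\ne j}\Gamma(z_i-z_j)}\,dz. \tag{6.1}
$$
The contours are vertical lines with $\operatorname{Re}z_i<\min_ba_b$.

Let $a\in\mathcal A$, and take $f_k(x)=\mathbf 1(x\le s)$ for $1\le k\le N$ in (4.8). By (1.3), the left side is $\mathrm P(x^1_1\le s)$. The walks are increasing, so the $(b,c)$ entry on the right is $\mathrm E_c[M_b(\Lambda);W_c\le s]$. By (5.1), this entry equals
$$
\frac{e^{a_cs}}{F_c(a_c)}\int_{\operatorname{Re}z<a_N}\Phi_b(z)\,F_{N+1}(z)\,e^{-zs}\prod_{l=c+1}^N(a_l-z)\,\frac{dz}{2\pi\mathrm i}.
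$$
Apply Andréief's identity, together with
$$
\begin{gathered}
\det[\Phi_b(z_i)]=\frac{\Delta(z)}{\Delta(a)},\qquad \det\Big[\prod_{l=c+1}^N(a_l-z_i)\Big]=\prod_{i<j}(z_j-z_i),\\
\prod_{c=1}^NF_c(a_c)=\frac{\pi^{N(N-1)/2}\,e^{t\sum_ca_c^2/2}}{\Delta(a)}.
\end{gathered}
$$
The last equality is the reflection formula. The factors $\Delta(a)$ cancel, and
$$
\frac{(z_j-z_i)\sin\pi(z_i-z_j)}{\pi}=\frac1{\Gamma(z_i-z_j)\Gamma(z_j-z_i)}.
$$
The result is the right side of (6.1). Therefore
$$
\mathrm P(x^1_1\le s)=\mathrm E\exp(-e^{-s}Z). \tag{6.2}
$$
This says that $x^1_1$ is distributed as $\log Z$ plus an independent Gumbel variable.

We now locate that variable in the spectrum. In terms of the walks, $\gamma_j=\min_{1\le c\le N}\mathcal E^c_{c-j}$. Under $\mathbf P$ it is exponential with rate
$$
\sum_{c=1}^N(a_{c-j}-a_c)=j.
$$
By lack of memory, the $\gamma_j$ are independent of each other, of $\Lambda$, and of all the excesses $\mathcal E^c_{c-j}-\gamma_j$.

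By (4.4), each gap $W^c_l-W^{c+1}_{l+1}$ is a function of $\Lambda$ and the excesses. So the density of $\widehat{\mathbf P}$ with respect to $\mathbf P$ does not involve the $\gamma_j$. Their laws and their independence therefore persist under $\widehat{\mathbf P}$.

The sum $\sum_{j\le J}\gamma_j$ is distributed as the maximum of $J$ independent standard exponentials, and $\sum_j\operatorname{Var}\gamma_j<\infty$. Hence $\mathcal G$ exists and has the Gumbel law. Moreover,
$$
x^1_1-\mathcal G=\Lambda_1+\lim_{J\to\infty}\Big(\sum_{j=1}^J\big(\mathcal E^1_{1-j}-\gamma_j\big)-\nu_J+\log J\Big)
$$
is independent of $\mathcal G$. The characteristic function $\Gamma(1-\mathrm iu)$ of $\mathcal G$ has no real zeros, so (6.2) implies (1.7).

For general $a$, the limit $\mathcal G$ exists by the equivalence of the laws of $H$. We have proved that for $a\in\mathcal A$ and $u,v\in\mathbb R$,
$$
\mathrm E\,e^{\mathrm iu(x^1_1-\mathcal G)+\mathrm iv\mathcal G}=\Gamma(1-\mathrm iv)\,\mathrm E\,Z^{\mathrm iu}.
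$$
The left side is entire in $a$ by (5.4), and the right side is entire by the Cameron–Martin formula. So the identity holds for all $a\in\mathbb R^N$. ∎

## 7 Concluding remarks and open problems

Our identities hold at a fixed time $t$. At zero temperature, the largest eigenvalue and the last passage time also agree as processes. We do not know whether $x^1_1-\mathcal G$ and $\log Z$ agree as processes in $t$. Nor do we know whether the other coordinates of O'Connell's diffusion [24] can be read from $H$.

Only the root system of type A was treated here. Imposing an orthogonal or symplectic symmetry on (1.2) should lead, at the far end of the spectrum, to the models of types B, C and D in [21]. It is natural to ask which polymers appear at the top.

The integration by parts in Section 4.1 uses complex entries in an essential way. Real symmetric and quaternion versions of (1.2) would need another argument. A matrix model for the log-gamma polymer, perhaps built from block Hankel matrices, also remains to be found.
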